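# Spontaneously scalarized black holes in dynamical Chern-Simons gravity: existence beyond the decoupling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full third-order field equations of dynamical Chern-Simons (dCS) gravity have rotating, spontaneously scalarized black hole solutions. Such black holes were previously obtained only numerically, with the metric frozen to Kerr. For every nonzero subextremal spin and every even coupling function with a nonzero quadratic term, exact solutions bifurcate from Kerr at the tachyonic threshold. For the exponential and hyperbolic secant couplings they exist at every coupling constant above the threshold once the saturation parameter is large, and none exist near Kerr below it. Their metrics have no equatorial reflection symmetry. For $a/M>\sqrt3/2$ and strong coupling there is a second family, whose scalar field reverses its sign in a polar cap.

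## I. Introduction

In dCS gravity a scalar field is coupled to the Pontryagin invariant [1,2]. This invariant vanishes in spherical symmetry, so the black holes that distinguish the theory from general relativity must rotate. They have been computed perturbatively for a linear coupling [3], and numerically for that coupling [4] and for a variant that breaks the equatorial symmetry [5]. A regularised version of the theory has recently been evolved in time [6].

With an even coupling function the Kerr metric remains a solution, but it can scalarize spontaneously, as black holes do in Gauss-Bonnet gravity [7]. The underlying tachyonic instability was found in [8]. Doneva and Yazadjiev [9] evolved the nonlinear scalar equation on a fixed Kerr background, the so-called decoupling limit. They found that the field settles to a charged, north-south asymmetric equilibrium that did not depend on the initial perturbation. They also pointed out that this approximation cannot establish the existence of the black holes. Later studies of the instability have kept the background fixed [10]. To our knowledge, no spontaneously scalarized rotating solution of the full dCS equations has been constructed.

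Here we construct such solutions analytically. The obstacle is that the equations contain third derivatives of the metric, so the implicit function theorem does not apply directly. We treat the metric equation as a first-order equation for the Ricci tensor. On stationary axisymmetric fields with the $t$-$\phi$ symmetry, its principal part is skew-symmetric and it can be inverted without loss of derivatives.

Several ingredients are borrowed. We use the Euclidean section to express horizon regularity [11], the harmonic gauge for stationary black holes [12], Carter's uniqueness argument in harmonic map form [13], Friedrichs' energy method [14], and sub- and supersolutions [15]. A rigorous bifurcation of hairy black holes from Kerr was obtained for the second-order Einstein-Klein-Gordon system in [16].

Section II sets up the equations and function spaces. Section III states the main theorem, proves it, and derives properties of the solutions. Section IV concludes.

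## II. Dynamical Chern-Simons gravity and the stationary field equations

### A. Field equations

We take the action of [9],

$$
\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2(\nabla\varphi)^2+8\lambda^2f(\varphi)P_g\big],\qquad P_g={}^\star R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}. \tag{1}
$$

Throughout, $f$ is smooth and even, with $f(0)=0$ and $f''(0)=1$. The case $f''(0)=-1$ follows by reversing the orientation. Varying (1) gives

$$
G_{\mu\nu}-32\lambda^2\nabla^\beta\big(\nabla^\alpha f\,{}^\star R_{\alpha(\mu\nu)\beta}\big)=2\nabla_\mu\varphi\nabla_\nu\varphi-g_{\mu\nu}(\nabla\varphi)^2, \tag{2}
$$

$$
-\Box_g\varphi=2\lambda^2P_g\,f'(\varphi). \tag{3}
$$

By diffeomorphism invariance, the two sides of (2) have the same divergence on any metric for which (3) holds. The Chern-Simons term is traceless, so (2) implies $R=2(\nabla\varphi)^2$.

Put $v=32\lambda^2\,df(\varphi)$. The Bianchi identity $\nabla^\beta\,{}^\star R_{\alpha\mu\nu\beta}=-\epsilon_{\alpha\rho\sigma\mu}\nabla^\rho R^\sigma{}_\nu$ turns (2) into

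$$
(1+\mathcal C)\,\mathrm{Ric}=Q, \tag{4}
$$

$$
(\mathcal CS)_{\mu\nu}=v^\alpha\epsilon_{\alpha\rho\sigma(\mu}\nabla^\rho S^\sigma{}_{\nu)},\qquad Q_{\mu\nu}=2\nabla_\mu\varphi\nabla_\nu\varphi+\nabla^\alpha v^\beta\,{}^\star R_{\alpha(\mu\nu)\beta}.
$$

Fix $0<a<M$. Let $b=\sqrt{M^2-a^2}$, $r=M+b\cosh x$ and $r_+=M+b$. The Kerr metric is

$$
g_0=-N^2dt^2+\Sigma(dx^2+d\theta^2)+X(d\phi-\omega\,dt)^2, \tag{5}
$$

with $\Sigma=r^2+a^2\cos^2\theta$ and $\rho:=N\sqrt X=b\sinh x\sin\theta$. Its surface gravity is $\kappa=b/(r_+^2+a^2)$ and its angular velocity is $\Omega=a/(r_+^2+a^2)$. Near the horizon, $\omega-\Omega=O(x^2)$ and $N^2=\kappa^2\Sigma x^2+O(x^4)$. Its Pontryagin invariant is

$$
P=\frac{96aM^2}{\Sigma^6}\,r\cos\theta\,(3r^2-a^2\cos^2\theta)(r^2-3a^2\cos^2\theta). \tag{6}
$$

With $dV=\Sigma\sin\theta\,dr\,d\theta\,d\phi$, define $\lambda_c$ by

$$
\frac1{2\lambda_c^2}=\sup_u\frac{\int Pu^2\,dV}{\int|\nabla u|^2\,dV}, \tag{7}
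$$

where $u(r,\theta)$ decays at infinity. Since $P=O(r^{-7})$, Hardy's inequality shows that the supremum is finite and attained. It is positive because $P>0$ somewhere. By the strong maximum principle, the maximizer $u_*$ is unique up to a factor and can be taken positive. It satisfies $-\Box_0u_*=2\lambda_c^2Pu_*$. The value $\lambda_c$ is the onset of the axisymmetric tachyonic instability (see Eq. (17)).

### B. Regularity and decay

Call a real tensor field *circular* if it is invariant under $\partial_t$, $\partial_\phi$ and $(t,\phi)\to(-t,-\phi)$. Circular one-forms have only $x$ and $\theta$ components. A circular symmetric tensor splits into an *orbit block* $(x,\theta)$ and a *Killing block* $(t,\phi)$.

Set $\tilde\phi=\phi-\Omega t$ and $t=-i\tau$. Regard $(x,\kappa\tau)$ as polar coordinates on $\mathbb R^2$. Then

$$
\hat g=N^2d\tau^2+\Sigma(dx^2+d\theta^2)+X\,d\tilde\phi^2
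$$

is a smooth Riemannian metric on $\mathcal M=\mathbb R^2\times S^2$, asymptotic to $\mathbb R^3\times S^1$. The bundle map $\Phi=\mathrm{id}+(\omega-\Omega)\,dt\otimes\partial_\phi$ is smooth on $\mathcal M$, and $\Phi^*g_0=\hat g$.

For circular $T$, put $\hat T=\Phi^*T$. This is a complex tensor on $\mathcal M$. It is invariant under both rotations and under $(\tau,\tilde\phi)\to(-\tau,-\tilde\phi)$, and $\tau\to-\tau$ acts on it by complex conjugation. Up to powers of $i$, its orthonormal components are those of $T$ in the locally nonrotating frame.

On circular tensors,

$$
\widehat{\nabla^0T}=\hat\nabla\hat T+B*\hat T,\qquad B\ \text{smooth on }\mathcal M,\quad B=O(r^{-2}), \tag{8}
$$

where $*$ denotes contractions. Indeed, $\Phi$ changes the direction of differentiation only by a multiple of $\partial_\phi$, and this derivative is algebraic on invariant tensors. The decay follows by using stationary, asymptotically Cartesian frames, in which both connections are $O(r^{-2})$. Decay estimates are understood to hold for derivatives too, each derivative gaining a factor $r^{-1}$.

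Let $H^n_\sigma$ be the real Hilbert space of circular tensors with norm

$$
\|T\|_{n,\sigma}^2=\sum_{j\le n}\int_{\mathcal M}r^{2(\sigma+j)-3}\,|\hat\nabla^j\hat T|^2 .
$$

For $n\ge3$, its elements are $O(r^{-\sigma})$ and $H^n_\sigma\cdot H^n_{\sigma'}\subset H^n_{\sigma+\sigma'}$. We fix $\delta=3/4$ and $n\ge6$, and consider $g=g_0+h$ with $h$ small in $H^{n+2}_\delta$. Such a metric is Lorentzian and asymptotically flat, and $t$ is a time function in the exterior.

The complex coordinates $xe^{\pm i\kappa\tau}$ on $\mathbb R^2$ are the Kruskal coordinates $xe^{\mp\kappa t}$. In them, each component of an invariant tensor is a monomial times an even function of $x$. Whitney's theorem on even functions [17] therefore shows that, for any given $m$ and $n$ large enough, $g$ is $C^m$ up to and including a bifurcate Killing horizon. Its generator is $K=\partial_t+\Omega\partial_\phi$ and its surface gravity is $\kappa$.

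We use three standard facts.

* **(E1)** The operator $\hat\nabla^*\hat\nabla:H^{j+2}_\sigma\to H^j_{\sigma+2}$ is Fredholm for noninteger $\sigma$. For $0<\sigma<1$ it has index zero [18] and is injective by the maximum principle. By (8), $-\Box_0+O(r^{-3})$ differs from it by a compact operator.
* **(E2)** A decaying function on the end of $\mathbb R^3$ whose Laplacian is $O(r^{-7/2})$ equals $\mathrm{const}/r+O(r^{-3/2})$.
* **(E3)** On circular functions, $\Box_g$ is a real elliptic operator on $\mathcal M$. At large $r$, the operator $-\Box_g+O(r^{-4})$ has the supersolution $r^{-1/2}$ and the subsolution $r^{-1}+r^{-3/2}$. There it therefore obeys the maximum principle for functions that are $o(r^{-1/2})$, and its positive supersolutions are at least $c/r$.

A *regular black hole* will mean a solution of (2)–(3) with $h,\varphi\in H^{n+2}_\delta$, $h=O(1/r)$ and $\varphi=D/r+O(r^{-3/2})$. The constant $D$ is its scalar charge. The labels $M$ and $a$ fix its surface gravity and angular velocity, and need not equal its ADM parameters.

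## III. Results

### A. Coupling functions and domain of existence

The couplings used in [9] are

$$
f_{\rm I}=\frac{1-e^{-\beta\varphi^2}}{2\beta},\qquad f_{\rm II}=\frac{1-\operatorname{sech}\beta\varphi}{\beta^2}.
$$

Both have the form $f=\gamma F(\varphi/\sqrt\gamma)$, with $\gamma=1/\beta$ and $\gamma=1/\beta^2$ respectively. In terms of $\psi=\varphi/\sqrt\gamma$, the decoupling limit is

$$
-\Box_0\psi=2\lambda^2PF'(\psi). \tag{9}
$$

**Theorem.** *Fix $0<a<M$ and $n\ge6$. The error terms below are measured in $H^{n+2}_\delta$.*

**(a)** *For any $f$ and all small $s>0$, there is a regular black hole with $\varphi>0$, $D>0$ and*
$$
\lambda^2=\lambda_c^2+O(s^2),\qquad \varphi=su_*+O(s^3),\qquad g=g_0+O(s^2).
$$

**(b)** *Let $f=\gamma F(\varphi/\sqrt\gamma)$ with $F'$ bounded. For every $\lambda>\lambda_c$ and all $\gamma<\gamma_0(\lambda)$, there is a regular black hole with $\varphi>0$, $D>0$ and $g=g_0+O(\gamma)$. As $\gamma\to0$, the fields $\varphi/\sqrt\gamma$ stay bounded, and each weak limit is a positive solution of (9).*

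**(c)** *Suppose also that $F'>0$ on $(0,\infty)$, that $F'(\psi)=o(\psi^{-2})$ at infinity, and that $a/M>\sqrt3/2$. For all large $\lambda$ and all $\gamma<\gamma_1(\lambda)$, there is a second regular black hole with $g=g_0+O(\gamma)$. Its scalar field is positive somewhere in the northern hemisphere and negative somewhere in a southern polar cap.*

**(d)** *Suppose that $f'>0$ on $(0,\infty)$ and that $(2f/f')'>1$ for $\varphi\ne0$. If $\lambda<\lambda_c$, there is a neighbourhood of $g_0$, independent of $f$, that contains no regular black hole with $\varphi\not\equiv0$. On Kerr itself, (3) has no nonzero solution in $H^{n+2}_\delta$ for $\lambda\le\lambda_c$.*

All four parts apply to $f_{\rm I}$ and $f_{\rm II}$. For (d), note that $2F/F'$ equals $(e^{\psi^2}-1)/\psi$ and $2\cosh\psi\tanh(\psi/2)$ respectively. Both have derivative greater than $1$ for $\psi\ne0$.

Part (a) covers every $\beta$, including the value $\beta=12$ of [9], and also $f=\varphi^2/2$. Each solution has a partner with $\varphi\to-\varphi$.

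### B. Backreaction on the metric

Let $\xi^\mu=g^{\alpha\beta}\big(\Gamma(g)-\Gamma(g_0)\big)^\mu_{\alpha\beta}$ be the harmonic gauge vector. Then

$$
R_{\mu\nu}-\nabla_{(\mu}\xi_{\nu)}=(Lh+\mathcal N(h))_{\mu\nu},\qquad (Lh)_{\mu\nu}=-\tfrac12\Box_0h_{\mu\nu}-R^0_{\mu\alpha\nu\beta}h^{\alpha\beta},
$$

with $\|\mathcal N(h)\|_{n,2\delta+2}\le C\|h\|^2_{n+2,\delta}$. A bar will denote trace reversal.

The function $z=(r-M)\cos\theta$ is harmonic on Kerr. The tensor $\nabla\nabla z\neq0$ describes a translation of the hole along its axis and lies in the kernel of $L$. To deal with it, fix a smooth, compactly supported, circular symmetric tensor $\Theta$ with $\int\Theta^{\mu\nu}\nabla_\mu\nabla_\nu z\,dV\ne0$.

**Lemma 1.** *A smooth circular one-form $\zeta=O(r^{1-\delta})$ with $\Box_0\zeta=0$ is a constant multiple of $dz$.*

*Proof.* Kerr is Ricci flat, so $\operatorname{div}\zeta$ is harmonic. It decays, hence vanishes, and it follows that $d\zeta$ is divergence free. Write $d\zeta=y\,\Sigma\,dx\wedge d\theta$. The divergence equation says that $\rho y$ is constant, and the constant is zero because $\rho$ vanishes on the axis.

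Thus $\zeta=du$, with $u$ harmonic and $u=O(r^{2-\delta})$. Separation of variables gives $u=\sum_lc_lP_l(\cosh x)P_l(\cos\theta)$, with $P_l$ the Legendre polynomials. The growth bound leaves only $l\le1$. ∎

**Lemma 2.** *For one-forms $\xi\in H^2_{\delta+1}$ and $c\in\mathbb R$,*

$$
\|\xi\|_{2,\delta+1}+|c|\le C\,\big\|\tfrac12\Box_0\xi-c\operatorname{div}\bar\Theta\big\|_{0,\delta+3}. \tag{10}
$$

*Proof.* By (E1) it suffices to prove injectivity. Suppose that the right side vanishes. Pair the equation with $\nabla z$ and integrate by parts. The boundary terms are $O(r^{-\delta})$, and $\nabla\nabla z$ is traceless, so $c\int\Theta^{\mu\nu}\nabla_\mu\nabla_\nu z\,dV=0$. Hence $c=0$. Since $\xi$ decays, Lemma 1 gives $\xi=0$. ∎

**Lemma 3.** *The map $\mathcal L(h,c)=\big(Lh+c\Theta,\ \int h_{\mu\nu}\Theta^{\mu\nu}dV\big)$ is an isomorphism from $H^{n+2}_\delta\times\mathbb R$ to $H^n_{\delta+2}\times\mathbb R$.*

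Stationary perturbations of Kerr are classified without symmetry assumptions in [19]. In the circular class there is a short direct argument, following [13].

*Proof.* The index is zero by (E1), so we show injectivity. Let $\mathcal L(h,c)=0$. Then $h$ is smooth. The linearized Bianchi identity gives $\frac12\Box_0\xi=c\operatorname{div}\bar\Theta$ for the linearized gauge one-form $\xi$. By Lemma 2, $\xi=0$ and $c=0$. So $h$ solves the linearized vacuum equations. Primes in this proof denote first variations.

*Step 1: conformal gauge.* Reflection in the horizon and the axis extends the orbit space to the cylinder $x\in\mathbb R$, $\theta\in S^1$. For an orbit-tangent vector $\zeta$, the orbit block of $h_1=h-\mathscr L_\zeta g_0$ is pure trace if

$$
2(\partial_x+i\partial_\theta)(\zeta^x+i\zeta^\theta)=(h_{xx}-h_{\theta\theta}+2ih_{x\theta})/\Sigma .
$$

The right side is smooth and $O(e^{-\delta|x|})$. Expand in Fourier modes in $\theta$. Since $\delta<1$, each nonzero mode has a unique solution with the same decay. Integrate the zero mode from $x=0$.

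By uniqueness, $\zeta^x$ is odd in $x$ and even in $\theta$, while $\zeta^\theta$ has the opposite parities. Hence $\zeta$ is smooth on $\mathcal M$, and $\zeta=c_1\partial_x+O(r^{1-\delta})$ for a constant $c_1$.

*Step 2: the function $\rho$.* In vacuum, $\rho$ is harmonic on the orbit space. Since $h_1$ preserves the conformal structure, its variation $\rho'$ is harmonic in $(x,\theta)$. Now $\rho'+c_1\rho$ is harmonic on the cylinder, odd in $\theta$, and $O(e^{(1-\delta)|x|})$. It therefore vanishes.

*Step 3: subtracting a Kerr variation.* The twist potential is defined by $dY=X^2\rho^{-1}\star d\omega$, with $\star$ the Hodge dual on the orbit space. Its variation $Y'$ is constant on each half of the axis. The difference of the two constants is a fixed multiple of the variation $J'$ of the angular momentum.

The pair $(b,J)$ parametrizes the Kerr family. Let $\dot g$ be the variation of (5), at fixed $(t,x,\theta,\phi)$, with $\dot b/b=-c_1$ and $\dot J=J'$. The dilations at infinity cancel in $h_2=h_1-\dot g$, so $h_2=O(r^{-\delta})$.

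For $h_2$ we have $\rho'=0$, and we can take $Y'=0$ on the whole axis. The functions $X'/X=O(r^{-\delta})$ and $\omega'=O(r^{-1-\delta})$ are smooth and even in $x$ and $\theta$. Hence $|\partial_\theta Y'|\le Cr^{2-\delta}\sin^3\theta$, and

$$
(X'^2+Y'^2)/X^2\le Cr^{-2\delta}.
$$

*Step 4: $h_2=0$.* The pair $(X,Y)$ is a harmonic map from flat $\mathbb R^3\setminus\{\rho=0\}$ to the hyperbolic plane with metric $(dX^2+dY^2)/X^2$ [13]. The variation $(X',Y')$ is a Jacobi field. The target has negative curvature, so the squared length of this field is subharmonic. It is also bounded and tends to zero at infinity. A line has zero capacity, so it vanishes identically.

It follows that $\omega'$ is constant. The remaining vacuum equations determine the logarithmic gradient of the conformal factor of the orbit block from $\rho$, $X$ and $\omega$. Its relative variation is thus constant too. Both constants vanish by decay, so $h_2=0$.

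*Step 5: $\dot g=0$.* We now know that $\dot g=h-\mathscr L_\zeta g_0$ is smooth on $\mathcal M$. The field $K$ vanishes at $x=0$, so there $0=\dot g(K,\partial_\phi)=-\dot\Omega X$. Thus $\dot\Omega=0$.

Smoothness at the origin of $\mathbb R^2$ also requires $-\dot g(K,K)/x^2\to\kappa^2\dot g_{xx}$. The variation of $N^2=\kappa^2\Sigma x^2+O(x^4)$ then gives $\dot\kappa=0$. Since $\kappa/\Omega=b/a$, and $\kappa$ scales inversely with size, $\dot b=\dot a=0$. So $\dot g=0$ and $c_1=0$.

Thus $h=\mathscr L_\zeta g_0$ with $\zeta=O(r^{1-\delta})$, and the gauge condition reads $\Box_0\zeta=0$. By Lemma 1, $h$ is a multiple of $\nabla\nabla z$. The condition $\int h_{\mu\nu}\Theta^{\mu\nu}dV=0$ gives $h=0$. ∎

The next lemma handles the third derivatives.

**Lemma 4.** *Let $\sigma=2\delta+2$, and let $\|h\|_{n+2,\delta}$ and $\|v\|_{n+1,\delta+1}$ be small. For each symmetric $Q\in H^n_\sigma$, the equation $(1+\mathcal C)S=Q$ has a unique symmetric solution $S\in H^n_\sigma$. It satisfies $\|S\|_{n,\sigma}\le C\|Q\|_{n,\sigma}$.*

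*Proof.* Define $E=(1+\hat g^{-1}\hat h)^{-1/2}$ by its power series. Then $E-1\in H^{n+2}_\delta$, and $\Phi E$ pulls $g$ back to $\hat g$. It pulls $\epsilon$ back to $\pm i\hat\epsilon$, where $\hat\epsilon$ is the volume form of $\hat g$.

Let $e_\tau$ and $e_\phi$ be the unit vectors along the two rotations. The only nonreal entry of $\hat h$ is the purely imaginary $(\tau,\phi)$ entry, and the power series preserves this pattern. Hence the pullback of $v$ is real, and

$$
\operatorname{Im}E=e\,(e_\tau\otimes e_\phi+e_\phi\otimes e_\tau)
$$

for a real function $e$. Pull $S$ and $v$ back by $\Phi E$, keeping their names. By (8), $\mathcal C$ becomes the symmetrization in $\mu,\nu$ of

$$
\pm i\,v_\alpha\,\hat\epsilon_{\alpha\rho\sigma\mu}\,E_{\rho\beta}\,\hat\nabla_\beta S_{\sigma\nu}, \tag{11}
$$

plus an algebraic term. All coefficients are bounded in $H^{n+1}_{\delta+1}$ by $C\|v\|_{n+1,\delta+1}$.

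Let $T$ be any tensor invariant under the two rotations, with any further indices as spectators. We estimate the real part of the weighted $L^2$ pairing of $T$ with (11) applied to $T$.

*The part with $\operatorname{Re}E$.* For each $\beta$, the coefficient is $i$ times a real matrix antisymmetric in $\mu,\sigma$, so it is Hermitian. Integration by parts removes the derivative from $T$. Only derivatives of the coefficient and of the weight remain.

*The part with $\operatorname{Im}E$.* Invariance gives

$$
|\hat\nabla_{e_\phi}T|\le C|T|/|\partial_\phi|,\qquad |\hat\nabla_{e_\tau}T|\le C|T|/|\partial_\tau| .
$$

The continuous tensor $\operatorname{Im}E$ vanishes on the axis, because $e_\phi$ has opposite limits from opposite sides. It vanishes at $x=0$ for the same reason. As $E$ is bounded in $C^1$, we have $|e|\le C\min(1,|\partial_\phi|,|\partial_\tau|)$. This part is therefore bounded pointwise by $C|v||T|$.

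Apply these estimates to $T=\hat\nabla^jS$ for $j\le n$. The commutator of $\hat\nabla^j$ with (11) contains at most $j$ derivatives of $S$, and the Sobolev product estimates control it. We obtain

$$
|(S,\mathcal CS)_{n,\sigma}|\le C\|v\|_{n+1,\delta+1}\|S\|_{n,\sigma}^2\le\tfrac14\|S\|^2_{n,\sigma}. \tag{12}
$$

The same estimate with no derivatives gives uniqueness.

For existence, first take the pulled-back $Q$ smooth and compactly supported. For $\nu>0$, the operator $1+\mathcal C+\nu\hat\nabla^*\hat\nabla$ preserves circular symmetric tensors and is coercive on unweighted $H^1$. The Lax-Milgram theorem gives a solution $S_\nu$. By ellipticity it lies in $H^{n+2}$ and decays exponentially.

Since $(S,\hat\nabla^*\hat\nabla S)_{n,\sigma}\ge-C\|S\|_{n,\sigma}^2$, estimate (12) gives $\|S_\nu\|_{n,\sigma}\le2\|Q\|_{n,\sigma}$ for small $\nu$. A weak limit as $\nu\to0$ solves the equation. General $Q$ follows by density. ∎

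We can now reduce the full problem to the scalar equation.

**Proposition 5.** *There are constants $C_0$ and $\eta_0$, depending only on $M,a,n$, with the following property. Let $\eta\le\eta_0$ and $\mathcal B=\{\|h\|_{n+2,\delta}\le C_0\eta\}$. Let $\mathcal K\subset H^{n+2}_\delta\times\mathbb R$ be a nonempty, closed, bounded, convex set of pairs $(\varphi,\lambda^2)$ satisfying*

$$
\|\varphi\|^2_{n+2,\delta}+\lambda^2\|f(\varphi)\|_{n+2,\delta}\le\eta .
$$

*Let $\mathcal T:\mathcal B\times\mathcal K\to\mathcal K$ be weakly continuous. Suppose that $\mathcal T(h,\varphi,\lambda^2)=(\varphi,\lambda^2)$ implies (3) on $g_0+h$. Then there is a regular black hole with $h\in\mathcal B$ and $(\varphi,\lambda^2)\in\mathcal K$.*

*Proof.* On $\mathcal B\times\mathcal K$ we have $\|v\|_{n+1,\delta+1}+\|Q\|_{n,2\delta+2}\le C\eta$. Let $S=(1+\mathcal C)^{-1}Q$, and define

$$
(\tilde h,c)=\mathcal L^{-1}\big(S-\mathcal N(h),\,0\big).
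$$

Lemmas 3 and 4 give $\|\tilde h\|_{n+2,\delta}\le C_1(\eta+\|h\|^2_{n+2,\delta})$. Thus $\tilde h\in\mathcal B$ if $C_0=2C_1$ and $\eta$ is small.

This map is weakly continuous. Indeed, weakly convergent sequences in $\mathcal B\times\mathcal K$ converge locally in $C^3$. Every weak limit of the corresponding $S$ solves the limiting equation, whose solution is unique.

The set $\mathcal B\times\mathcal K$ is convex, and is compact and metrizable in the weak topology. The Schauder-Tychonoff theorem gives a fixed point of $(\tilde h,\mathcal T)$. There (3) holds, and

$$
Z_{\mu\nu}:=R_{\mu\nu}-S_{\mu\nu}=\nabla_{(\mu}\xi_{\nu)}-c\,\Theta_{\mu\nu}.
$$

It remains to show that $\xi=0$ and $c=0$. The residual of (4) is $(1+\mathcal C)Z$, and $\mathcal CZ$ is traceless. Its trace reverse is the residual of (2), which is divergence free because (3) holds. Hence

$$
\tfrac12\Box_g\xi+\tfrac12\mathrm{Ric}\cdot\xi-c\operatorname{div}_g\bar\Theta=-\operatorname{div}_g(\mathcal CZ). \tag{13}
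$$

The right side appears to contain third derivatives of $\xi$, but they drop out. The terms with two derivatives on $Z$ are proportional to

$$
v^\alpha\epsilon_{\alpha\rho\sigma\mu}\nabla^\mu\nabla^\rho Z^\sigma{}_\nu
\qquad\text{and}\qquad
v^\alpha\epsilon_{\alpha\rho\sigma\nu}\nabla^\mu\nabla^\rho Z^\sigma{}_\mu .
$$

The first is a commutator, so it is a curvature term. Up to curvature terms, the second is a multiple of the dual of $v\wedge d(\operatorname{div}Z)$. This three-form vanishes, because both $v$ and $\operatorname{div}Z$ come from the two-dimensional orbit space. Therefore

$$
\operatorname{div}(\mathcal CZ)=\nabla v*\nabla Z+v*\mathrm{Riem}*Z .
$$

Replacing $g$ by $g_0$ on the left of (13) costs only $O(\eta)$. So (10) gives

$$
\|\xi\|_{2,\delta+1}+|c|\le C\eta\,(\|\xi\|_{2,\delta+1}+|c|).
$$

For small $\eta$ both $\xi$ and $c$ vanish. Thus $\mathrm{Ric}=S$, and (4) holds.

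Finally, the flat Laplacians of $\varphi$ and of the Cartesian components of $h$ are $O(r^{-7/2})$. The stated asymptotics follow from (E2). ∎

### C. Construction of the scalarized solutions

**Proof of (a).** Write $\varphi=s(u_*+u)$ and $\lambda^2=\lambda_c^2+\ell$. Equation (3) becomes

$$
\begin{aligned}
(-\Box_0-2\lambda_c^2P)u-2\ell Pu_*={}&(\Box_g-\Box_0)(u_*+u)+2\ell Pu\\
&+2\lambda^2\big[P_g\,s^{-1}f'(\varphi)-P(u_*+u)\big].
\end{aligned}\tag{14}
$$

The operator $-\Box_0-2\lambda_c^2P$ is symmetric and has index zero. Its kernel is spanned by $u_*$, and $\int Pu_*^2\,dV>0$. The left side of (14) is therefore an invertible function of $(u,\ell)$ on the subspace $\int Pu_*u\,dV=0$. Define $\mathcal T$ by applying this inverse to the right side. It is weakly continuous for the reason given in Proposition 5.

Let $\mathcal K$ be given by $\|u\|_{n+2,\delta}+|\ell|\le s$, so that $\eta=Cs^2$. As $f$ is even, $s^{-1}f'(\varphi)=u_*+u+O(s^2)$. For $h\in\mathcal B$, the right side of (14) is thus $O(s^2)$ in $H^n_{\delta+2}$. Hence $\mathcal T$ maps into $\mathcal K$ for small $s$. Proposition 5 gives a solution, and it has $u,\ell=O(s^2)$.

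On any fixed compact set, $\varphi>0$ for small $s$. Outside a large compact set, (E3) gives $\varphi\ge c/r$, so $D>0$. ∎

For large amplitudes we use barriers. Let $U$ be the decaying solution of $-\Box_0U=r^{-3-\delta}$. It is positive and comparable to $1/r$.

A *barrier pair* consists of circular Lipschitz functions $\psi_-\le\psi_+$ with $|\psi_\pm|+r|\nabla\psi_\pm|\le C/r$. We require $\psi_-$ to be a weak subsolution of (9) and $\psi_+$ a weak supersolution, neither being a solution.

**Lemma 6.** *Given a barrier pair, there is for all small $\gamma$ a regular black hole with $h=O(\gamma)$ and*

$$
\psi_-+c/r\le\varphi/\sqrt\gamma\le\psi_+-c/r .
$$

*The constant $c>0$ and a bound on $\|\varphi/\sqrt\gamma\|_{n+2,\delta}$ can be chosen independently of $\gamma$.*

*Proof.* For small $h$ we have $|P_g|\le Cr^{-4}$. Choose $W=\Lambda_0r^{-4}$ so that $2\lambda^2P_gF'(\psi)+W\psi$ is nondecreasing in $\psi$ on the range of the barriers. By the maximum principle, the map

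$$
T_g\psi=(-\Box_g+W)^{-1}\big(2\lambda^2P_gF'(\psi)+W\psi\big)
$$

preserves order between the barriers. Its fixed points give solutions $\varphi=\sqrt\gamma\,\psi$ of (3).

The functions $T_0\psi_--\psi_-$ and $\psi_+-T_0\psi_+$ are nonzero, decaying supersolutions of $-\Box_0+W$. By the strong maximum principle and (E3), both are at least $2c/r$.

Schauder estimates give $|\nabla^jT_0\psi_\pm|\le Cr^{-1-j}$ for $j\le2$. Hence

$$
(-\Box_g+W)(T_g-T_0)\psi_\pm=(\Box_g-\Box_0)T_0\psi_\pm+2\lambda^2(P_g-P)F'(\psi_\pm)
$$

is bounded by $C\|h\|_{n+2,\delta}\,r^{-3-\delta}$. Comparison with $U$ gives $|(T_g-T_0)\psi_\pm|\le C\|h\|_{n+2,\delta}/r$. So, for small $h$,

$$
\psi_-\le\psi\le\psi_+\quad\Longrightarrow\quad\psi_-+c/r\le T_g\psi\le\psi_+-c/r. \tag{15}
$$

Between the barriers, $\|\psi\|_{L^\infty}$ and $\|\psi\|_{0,\delta}$ are bounded. The elliptic estimate, Moser's inequality for $F'(\psi)$ and interpolation yield

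$$
\|T_g\psi\|_{n+2,\delta}\le C\|\psi\|_{n,\delta}\le\tfrac12\|\psi\|_{n+2,\delta}+C' .
$$

Thus, for large $\Lambda_1$, every such $T_g$ preserves the convex set

$$
\{\psi_-\le\psi\le\psi_+,\ \|\psi\|_{n+2,\delta}\le\Lambda_1\}.
$$

This set is nonempty for large $\Lambda_1$, because a sufficiently high iterate $T_0^j\psi_-$ lies in $H^{n+2}_\delta$. Multiply the set by $\sqrt\gamma$, keep $\lambda$ fixed, and apply Proposition 5 with $\eta=C\gamma$. ∎

**Proof of (b).** Since $F'$ is bounded and $P=O(r^{-7})$, the function $\psi_+=\Lambda U$ is a strict supersolution for large $\Lambda$.

For $\lambda>\lambda_c$, definition (7) shows that $-\Box_0-2\lambda^2P$ has a negative lowest Dirichlet eigenvalue $-\mu$ on $\{r\le R\}$ for large $R$. Let $u\ge0$ be the eigenfunction, extended by zero. On $\{r<R\}$,

$$
-\Box_0(su)-2\lambda^2PF'(su)=-\mu su+O(s^3u^3),
$$

which is negative for small $s$. The kink at $r=R$ has the sign required of a subsolution.

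Lemma 6 with $\psi_-=su$ gives a regular black hole with $\varphi/\sqrt\gamma\ge c/r$. This lower bound and Eq. (3) pass to weak limits. ∎

**Proof of (c).** Set $M=1$ and $y=r^2-3a^2\cos^2\theta$. By (6), $P$ has the sign of $y\cos\theta$. The condition $a>\sqrt3/2$ is equivalent to $r_+^2<3a^2$. The set $\{P>0\}$ then has two components,

$$
\mathcal D_1=\{\cos\theta<0,\ y<0\},\qquad \mathcal D_2=\{\cos\theta>0,\ y>0\}.
$$

The first is a bounded cap resting on the horizon. They are separated by the compact shell

$$
\mathcal A=\{\cos\theta<0,\ r_+^2/4\le y\le r_+^2/2\},
$$

on which $P$ is strictly negative. All these sets have smooth boundaries in $\mathcal M$, because the only critical values of $y$ are $r_+^2$ and $r_+^2-3a^2$.

*Step 1: profiles in the two regions.* Choose nonzero circular bump functions $\chi_j\ge0$ compactly supported in $\mathcal D_j$. Let $u_j$ be the decaying solution of

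$$
-\Box_0u_j=\chi_j-c_jP\ \text{ in }\mathcal D_j,\qquad u_j=0\ \text{ on }\partial\mathcal D_j .
$$

The solutions with sources $\chi_j$ and $P$ are comparable. On compact sets this follows from Hopf's lemma. At infinity in $\mathcal D_2$ it follows by comparison with $(r^{-2}\pm r^{-5/2})\cos\theta$. Hence $u_j>0$ in $\mathcal D_j$ for small $c_j>0$. Extend $u_j$ by zero. These functions do not depend on $\lambda$.

*Step 2: transition across the shell.* Let $d_j$ be harmonic on $\mathcal A$, equal to $0$ on the boundary facing $\mathcal D_j$ and to $1$ on the other. Choose $k$ proportional to $\lambda$ so that $k^2|\nabla d_j|^2\le2\lambda^2|P|$ on $\mathcal A$. Solve

$$
p''=k^2F'(p),\qquad p(0)=p_0:=\lambda^{-3},\qquad p'(0)=0 .
$$

Then $p(d_j)$ is a supersolution of (9) on $\mathcal A$.

Since $F'(p)\ge cp$ on $[0,1]$, the function $p$ reaches $1$ within a distance $O(\lambda^{-1}\log\lambda)$. After that, $p'=k\sqrt{2F(p)-2F(p_0)}\ge c\lambda$. So $p(1)\ge2A$, with $A$ proportional to $\lambda$. Because $F'(\psi)=o(\psi^{-2})$, the function $A+U$ is a supersolution on all of $\mathcal M$ for large $\lambda$. It is also at most $2A$.

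Define $V_j$ to be $p_0$ on the side of $\mathcal A$ containing $\mathcal D_j$, to be $\min(p(d_j),A+U)$ on $\mathcal A$, and to be $A+U$ on the other side. Positive constants are supersolutions where $P\le0$, and minima of supersolutions are supersolutions. Hence $V_j$ is a supersolution outside $\mathcal D_j$.

*Step 3: the barriers.* We claim that $V_j-u_j$ is a supersolution on all of $\mathcal M$. Its kink at $\partial\mathcal D_j$ is concave, as required. In $\mathcal D_j$ we need

$$
c_jP-\chi_j\ge2\lambda^2PF'(p_0-u_j).
$$

Off the support of $\chi_j$, this holds for large $\lambda$ because $F'(p_0-u_j)\le C\lambda^{-3}$. On the support, the right side is at most $-c\lambda^2$. This proves the claim.

Take $\Lambda$ so large that $\Lambda U$ is a strict supersolution with $\Lambda U\ge u_j$. Put

$$
\psi_+=\min(V_1-u_1,\Lambda U),\qquad \psi_-=-\min(V_2-u_2,\Lambda U).
$$

Since $F'$ is odd, $\psi_-$ is a subsolution. Near infinity, $\psi_\pm=\pm\Lambda U$. We have $\psi_-\le\psi_+$, because $V_2\ge A>u_1$ on $\mathcal D_1$ and $V_1\ge A>u_2$ on $\mathcal D_2$.

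This is a barrier pair, with $\psi_+<0$ somewhere in $\mathcal D_1$ and $\psi_->0$ somewhere in $\mathcal D_2$. Lemma 6 completes the proof. ∎

**Proof of (d).** Put $w=2f/f'$ and $\Psi=\operatorname{sgn}(\varphi)\sqrt{2f}$. Both are smooth odd functions of $\varphi$. From $w'\ge1$ we get $w\ge\varphi$ for $\varphi>0$, and hence $2f\le\varphi^2$. Therefore $\Psi'^2=2f/w^2\le1$.

Multiply (3) by $w(\varphi)$ and integrate. If $\varphi\not\equiv0$, then

$$
\int|\nabla\Psi(\varphi)|_g^2\,dV_g<\int w'(\varphi)|\nabla\varphi|_g^2\,dV_g=2\lambda^2\int P_g\,\Psi(\varphi)^2\,dV_g. \tag{16}
$$

For $g=g_0$ and $\lambda\le\lambda_c$, this contradicts (7). For nearby $g$, Hardy's inequality shows that the supremum in (7) changes by $O(\|h\|_{n+2,\delta})$. So the contradiction persists when $\lambda<\lambda_c$. ∎

### D. Properties of the equilibrium black holes

In [9] the scalar field was seen to break the north-south symmetry. We show that the geometry breaks it too. An *equatorial reflection* is an isometry of the exterior that preserves $\partial_t$ and $\partial_\phi$ and exchanges the two halves of the axis.

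**Proposition 7.** *For small $s$ or $\gamma$, the metrics in (a) and (b) have no equatorial reflection.*

*Proof.* Suppose that reflections exist along a sequence with $s\to0$ or $\gamma\to0$. They induce isometries of the orbit spaces, whose metrics converge uniformly to that of Kerr. By the Arzelà-Ascoli theorem, a subsequence converges to an isometry of the Kerr orbit space that exchanges the poles. This isometry is $\theta\to\pi-\theta$.

Along a further subsequence, the rescaled scalar fields converge locally in $C^1$ to some $\psi=D_0/r+O(r^{-3/2})$ with $D_0>0$. The limit solves (9) in case (b) and equals $u_*$ in case (a). The reflections preserve $R=2(\nabla\varphi)^2$, so $|\nabla\psi|^2$ is even under $\theta\to\pi-\theta$.

Let $\psi_e$ and $\psi_o$ be the even and odd parts of $\psi$. Then $\nabla\psi_e\cdot\nabla\psi_o=0$. At large $r$, the flow lines of $-\nabla\psi_e$ run to infinity. Along them $\psi_o$ is constant and tends to zero, so $\psi_o=0$ at large $r$.

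There $\Box_0\psi$ is even. But it also equals $-P$ times a positive function of $\psi$, and this product is odd and not identically zero. This is a contradiction. ∎

The second family also bears on the end state in the decoupling limit. For either barrier pair above, minimize

$$
\int\big(\tfrac12|\nabla\psi|^2-2\lambda^2PF(\psi)\big)\,dV
$$

over $\psi_-\le\psi\le\psi_+$. A minimizer exists because $P$ decays rapidly, and it solves (9) by the standard truncation argument [20]. By (15) it lies strictly between the barriers, so its second variation is nonnegative.

An axisymmetric mode $e^{\Gamma t}u(r,\theta)$ about it, regular on the future horizon and decaying at infinity, with $\operatorname{Re}\Gamma>0$, would satisfy

$$
\Gamma^2\int\frac{|u|^2}{N^2}\,dV+\int\big(|\nabla u|^2-2\lambda^2PF''(\psi)|u|^2\big)\,dV=0 . \tag{17}
$$

This forces $\Gamma^2\le0$, which is impossible. Under the hypotheses of (c), the decoupled equation therefore has at least four equilibria with no growing axisymmetric mode. Two have a fixed sign and two change sign.

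The equilibrium is thus not unique, even up to sign, at high spin and strong coupling. This does not conflict with the simulations of [9], which were restricted to $\lambda/M\le1$.

## IV. Conclusion

We have shown that spontaneously scalarized dCS black holes exist as exact solutions of the third-order field equations, at every nonzero subextremal spin. They bifurcate from Kerr for any of the even couplings considered. For the two couplings of [9] they exist at each point of the tachyonically unstable region when $\beta$ is large enough, and there are none near Kerr below the threshold. The decoupling limit is recovered as $\beta\to\infty$, with metric corrections of order $1/\beta$ for $f_{\rm I}$ and $1/\beta^2$ for $f_{\rm II}$. The geometry has no equatorial reflection, and above $a/M=\sqrt3/2$ a second family appears at strong coupling.

The result has limitations. The solutions have any prescribed finite differentiability, but the smallness conditions depend on that order. We have not computed these conditions, nor the coupling at which the second family appears. For a fixed value such as $\beta=12$, existence is therefore guaranteed only near the bifurcation line. Extremal black holes, uniqueness within each family, and formation and stability in the full theory remain open.
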